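\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\Es}{\mathcal E^{\mathrm s}}
\newcommand{\Ec}{\mathcal E^{\mathrm c}}
\newcommand{\Eu}{\mathcal E^{\mathrm u}}
\newcommand{\Lc}{\mathcal L^{\mathrm c}}
\newcommand{\Gc}{\Gamma^{\mathrm c}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

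\title{Zero measure Cantor spectra for quasicrystals on strips and with finite-range hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Schr\"odinger operators on strips, and operators on $\Z$ with arbitrary real hopping of finite range, whose potential is a step function sampled along an irrational rotation. The jumps of this function are assumed to have rank one and to satisfy Boshernitzan's condition. We show that, apart from an explicit translation invariant summand, the spectrum is a Cantor set of Lebesgue measure zero. In particular, the zero measure theorem for circle map potentials holds for every real finite-range hopping, every nonzero coupling, every irrational frequency and almost every length of the interval. The main point is to exclude that some, but not all, of the Lyapunov exponents vanish on a set of positive measure.
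\end{abstract}

\section{Introduction}

The spectrum of a one-dimensional quasicrystal is typically a Cantor set of Lebesgue measure zero. For Sturmian potentials this was first proved with trace maps \cite{Su,BIST}. Lenz \cite{Le} then gave a general scheme with two steps. Uniformity of the transfer matrices identifies the spectrum with the zero set of the Lyapunov exponent. By a theorem of Kotani \cite{K2}, this set is null if the potential is aperiodic and takes finitely many values. Damanik and Lenz \cite{DL1,DL2} derived uniformity from a condition of Boshernitzan \cite{Bo}. In this way they treated the \emph{circle map potentials}
\[
V(n)=\lambda\,\one_{[0,\beta)}(\theta+n\alpha \bmod 1)
\]
for every irrational $\alpha$ and almost every $\beta$. Lenz, Seifert and Stollmann \cite{LSS} carried the scheme over to the continuum with measures as potentials. See \cite{BP,CDFG,BS} for Jacobi matrices, several frequencies and metric graphs.

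The second step is tied to $2\times2$ transfer matrices. If one adds hopping between next-nearest neighbours, or couples several chains to form a strip, there are several pairs of Lyapunov exponents. Kotani and Simon \cite{KS} showed for strips that absolutely continuous spectrum is present as soon as one pair vanishes on a set of positive measure. However, they could derive determinism of the potential only when all pairs vanish. The intermediate case is known as the Kotani--Simon problem. Ge, Jitomirskaya and You \cite{GJY1,GJY2} have developed Kotani theory for the centre of a partially hyperbolic finite-range operator. This controls only a part of the Weyl matrix, so it does not recover the potential, and the argument of \cite{K2} does not apply. In fact, an aperiodic finitely valued potential on a strip can have absolutely continuous spectrum (Remark \ref{rem:three}). We know of no zero measure theorem in the literature for such quasicrystals, except when the operator splits into scalar chains.

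In this article we solve this problem for circle map potentials and for general step functions. For instance, let $t_1,\dots,t_r\in\R$ with $t_r\ne0$, let $\lambda\neq0$, and put
\[
(Hu)(n)=\sum_{l=1}^r t_l\bigl(u(n+l)+u(n-l)\bigr)+\lambda\,\one_{[0,\beta)}(\theta+n\alpha \bmod 1)\,u(n).
\]
We prove that the spectrum of $H$ is a Cantor set of measure zero for every irrational $\alpha$, provided that $\beta\in(0,1)$ is rational or lies in a set of full measure that depends only on $\alpha$. If $\alpha$ is badly approximable, as the golden mean is, every $\beta\notin\Z+\alpha\Z$ is allowed. There is a corresponding result on strips of any width. Both follow from Theorem \ref{thm:main}, which also identifies the absolutely continuous part whenever there is one. None of these results is perturbative. They do not cover Sturmian potentials, for a reason given in Remark \ref{rem:limits}.

We keep the architecture of \cite{Le,LSS}. Boshernitzan's condition turns every gap between Lyapunov exponents into a dominated splitting. Near each energy there is therefore a centre bundle that depends holomorphically on the energy. In place of determinism we use two new statements. First, if the centre exponents vanish on a set of positive measure, then all solutions in the centre vanish at the site where the potential jumps as the phase crosses a discontinuity. Second, in an energy interval where this happens, smooth functions of the operator do not depend on the phase at all, which forces them to vanish. Several ingredients are borrowed. The comparison of the two one-sided limits at a discontinuity goes back to Damanik and Killip \cite{DK}. The tower argument is modelled on Veech's criterion for eigenvalues \cite{Ve}, and the averaging over the energy is in the spirit of Last and Simon \cite{LaS}. Section \ref{sec:weyl} adapts Kotani's inequality \cite{K1} to the centre, as is done in a stronger form in \cite{GJY1,GJY2}.

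\medskip
Section \ref{sec:op} defines the operators, and Section \ref{sec:transfer} their transfer matrices and the centre bundle. In Section \ref{sec:char} we describe the spectrum by the smallest nonnegative Lyapunov exponent. Section \ref{sec:weyl} deals with Weyl solutions. These are used in Section \ref{sec:jump} to show that the centre vanishes at the jumps. The main theorem and its applications are in Section \ref{sec:cantor}. The appendix contains the uniformity result for matrices of arbitrary size.

\section{Finite-range operators with step potentials}\label{sec:op}

Fix $m,r\in\N$ and put $d:=mr$. Let $T_l$, $|l|\le r$, be real $m\times m$ matrices such that $T_{-l}=T_l^\top$ and $T_r$ is invertible. On $\ell^2(\Z,\C^m)$ define
\[
(Tu)(n):=\sum_{|l|\le r}T_l\,u(n+l).
\]
Let $\T:=\R/\Z$, let $\|\cdot\|_\T$ be the distance to $0$, and let $\alpha$ be irrational. Lebesgue measure is denoted by $|\cdot|$. Let $F$ be a nonconstant right-continuous step function on $\T$ with values in the real symmetric $m\times m$ matrices, and let $\beta_1,\dots,\beta_s$ be its discontinuities.

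\begin{definition}
We say that $F$ has \emph{rank one jumps} if there are $\kappa_i\ne0$ and unit vectors $e_i\in\R^m$ with
\[
F(\beta_i)-F(\beta_i-)=\kappa_i\,e_ie_i^\top\qquad(1\le i\le s).
\]
We say that $(\alpha;\beta_1,\dots,\beta_s)$ satisfies \emph{condition (B)} if $\limsup_{N\to\infty}N\eta(N)>0$, where
\[
\eta(N):=\min\bigl\{\|\beta_i-\beta_l+k\alpha\|_\T:\ 1\le i,l\le s,\ |k|\le N,\ (i,k)\ne(l,0)\bigr\}.
\]
\end{definition}

The first property is automatic if $m=1$. The second is Boshernitzan's condition \cite{Bo} for the partition of $\T$ by the $\beta_i$; examples are given in Proposition \ref{prop:B}. \emph{Both are assumed from now on.} We fix $c>0$ such that $N\eta(N)\ge c$ for infinitely many $N$, and we call these $N$ \emph{good}. As $\eta$ is nonincreasing, the $\beta_i$ lie on distinct orbits of the rotation.

Put $V_\theta(n):=F(\theta+n\alpha)$ and $V_\theta^-(n):=F((\theta+n\alpha)-)$. The closure of $\{V_\theta:\theta\in\T\}$ in the product topology is
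\[
\Omega=\{V_\theta,\ V^-_\theta:\ \theta\in\T\}.
\]
With the shift $S$, this is a minimal and uniquely ergodic subshift. Its invariant measure $\PP$ is the image of Lebesgue measure under $\theta\mapsto V_\theta$. For $\omega\in\Omega$ we define
\[
(H_\omega u)(n):=(Tu)(n)+\omega(n)u(n),
\]
and we write $H_\theta:=H_{V_\theta}$. Let $\omega_i^+:=V_{\beta_i}$ and $\omega_i^-:=V_{\beta_i}^-$. Since the orbits of the $\beta_i$ are distinct,
\begin{equation}\label{eq:flip}
\omega_i^+(n)=\omega_i^-(n)\quad(n\neq0),\qquad \omega_i^+(0)-\omega_i^-(0)=\kappa_ie_ie_i^\top .
\end{equation}
Whenever $V_\theta\ne V_\theta^-$, the pair $(V_\theta,V_\theta^-)$ is a shift of one of the pairs $(\omega_i^+,\omega_i^-)$.

Let $\cH_1$ be the smallest closed subspace that contains all the vectors $\delta_n\otimes e_i$ and is invariant under $T+F(0)$. Put $\cH_0:=\cH_1^\perp$.

\begin{proposition}\label{prop:split}
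\begin{enumerate}
\item[(a)] For every $\omega\in\Omega$, the space $\cH_1$ is the smallest closed $H_\omega$-invariant subspace containing all $\delta_n\otimes e_i$. On $\cH_0$ the operator $H_\omega$ equals $T+F(0)$ and is purely absolutely continuous.
\item[(b)] The sets $\Sigma:=\sigma(H_\omega)$ and $\Sigma_1:=\sigma(H_\omega|_{\cH_1})$ do not depend on $\omega$, and $\Sigma_1$ has no isolated points.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The self-adjoint operator $H_\omega-(T+F(0))$ has its range in the closed span of the $\delta_n\otimes e_i$. This gives everything except absolute continuity. The Fourier transform turns $T+F(0)$ into multiplication by an analytic Hermitian matrix function. Since $T_{\pm r}$ are invertible, every eigenspace has dimension at most $2d$. Hence none of the analytic eigenvalue branches is constant, and $T+F(0)$ is purely absolutely continuous.

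(b) Translations preserve $\cH_1$. By minimality, each $H_{\omega'}$ is a strong limit of translates of $H_\omega$. The spectrum cannot expand in a strong limit, so both sets are independent of $\omega$. Suppose that $E$ is isolated in $\Sigma_1$. The corresponding eigenprojection $P_\omega$ of $H_\omega|_{\cH_1}$ satisfies $1\le\operatorname{tr}P_\omega\le2d$. On the other hand, translation invariance of $\PP$ shows that $\int\operatorname{tr}P_\omega\,d\PP$ is $0$ or $\infty$. This is a contradiction.
\end{proof}

\section{Transfer matrices and Lyapunov exponents}\label{sec:transfer}

The \emph{data} of a sequence $u\colon\Z\to\C^m$ at $n$ is the vector $(u(n-r),\dots,u(n+r-1))\in\C^{2d}$. A solution of $H_\omega u=zu$ is determined by its data at $0$, and we identify the two. The transfer matrix $A_z(n,\omega)$ maps the data at $0$ to the data at $n$. It is a cocycle over $S$. The matrix $A_z(1,\omega)$ is polynomial in $z$, real for real $z$, and depends on $\omega$ only through $\omega(0)$. For $e\in\R^m$ we write $\ev_e(u):=e^\top u(0)$, a linear functional on $\C^{2d}$.

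Define the Wronskian
\[
W_n(u,v):=\sum_{\substack{x<n\le y\\ y-x\le r}}\bigl(u(x)^\top T_{y-x}\,v(y)-u(y)^\top T_{x-y}\,v(x)\bigr).
\]
It is a fixed antisymmetric bilinear form $W$, evaluated on the data at $n$. This form is nondegenerate because $T_r$ is invertible. For arbitrary sequences $u,v$ one has Green's formula
\begin{equation}\label{eq:green}
W_{n+1}(u,v)-W_n(u,v)=u(n)^\top(Tv)(n)-(Tu)(n)^\top v(n).
\end{equation}
In particular $A_z$ preserves $W$. We also use the Hermitian form
\[
\Phi(x,y):=\frac1{2\mathrm i}W(x,\bar y),\qquad \Phi(x):=\Phi(x,x),
\]
and write $\Phi_n(u)$ for its value on the data of $u$ at $n$. If $H_\omega u=(E+\mathrm i\eps)u$, then \eqref{eq:green} gives
\begin{equation}\label{eq:flux}
\Phi_{n+1}(u)=\Phi_n(u)-\eps|u(n)|^2 .
\end{equation}

The Lyapunov exponents $\gamma_1(z)\ge\dots\ge\gamma_{2d}(z)$ are defined by
\[
\Gamma_k(z):=\gamma_1(z)+\dots+\gamma_k(z)=\lim_{n\to\infty}\frac1n\int\log\|{\wedge^k}A_z(n,\omega)\|\,d\PP(\omega),
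\]
and $\Gamma_0:=0$. Each $\Gamma_k$ is subharmonic on $\C$, because the limit is decreasing along $n=2^l$. As $A_z$ preserves $W$, we have $\gamma_{2d+1-k}=-\gamma_k$. Thus $\R$ is the disjoint union of the Borel sets
\[
\mathcal Z_j:=\{E\in\R:\ \text{exactly $2j$ of the exponents vanish at }E\},\qquad 0\le j\le d .
\]

A \emph{dominated splitting of index $k$} is a continuous invariant splitting $\C^{2d}=\mathcal F(\omega)\oplus\mathcal G(\omega)$ with $\dim\mathcal F=k$ such that
\[
\|A_z(n,\omega)|_{\mathcal G}\|\cdot\|(A_z(n,\omega)|_{\mathcal F})^{-1}\|\longrightarrow0\qquad(n\to\infty)
\]
exponentially and uniformly in $\omega$. We use the following standard facts; see \cite{Ru,BG,AJS}. Such a splitting is unique, and splittings of different indices are nested. It persists under small changes of $z$. The two bundles are then jointly continuous in $(\omega,z)$ and holomorphic in $z$, and $\Gamma_k$ is harmonic. By Proposition \ref{prop:dom} in the appendix, a dominated splitting of index $k$ exists whenever $\gamma_k(z)>\gamma_{k+1}(z)$.

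\begin{lemma}\label{lem:centre}
Let $E_0\in\mathcal Z_j$. There are an open disc $D$ centred at $E_0$, constants $C>0$ and $\tau\in(0,1)$, and invariant splittings
\[
\C^{2d}=\Eu(\omega,z)\oplus\Ec(\omega,z)\oplus\Es(\omega,z)\qquad(\omega\in\Omega,\ z\in\overline D)
\]
into spaces of dimensions $d-j$, $2j$ and $d-j$, with the following properties.
\begin{enumerate}
\item[(a)] The projections are continuous in $(\omega,z)$, holomorphic in $z$ and real for real $z$. The function $\Gamma_{d-j}$ is harmonic near $\overline D$.
\item[(b)] For $n\ge0$,
\[
\|A_z(n,\omega)|_{\Es}\|\le C\tau^n,\qquad\|A_z(-n,\omega)|_{\Eu}\|\le C\tau^n,\qquad \|A_z(\pm n,\omega)|_{\Ec}\|\le C\tau^{-n/2}.
\]
\item[(c)] The space $\Ec$ consists exactly of the solutions that are $O(\tau^{-|n|/2})$ as $n\to\pm\infty$. Its $W$-orthogonal complement is $\Eu\oplus\Es$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j=d$ take $\Ec=\C^{2d}$. Otherwise combine the dominated splittings of indices $d-j$ and $d+j$, which coincide if $j=0$. This gives (a).

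At $z=E_0$ the exponents are positive on $\Eu$, zero on $\Ec$ and negative on $\Es$. Apply the uniform upper bound \eqref{eq:furman} to the restricted cocycles and their inverses. It gives $\tau<1$ and one value of $n$ for which the inequalities in (b) hold strictly, with $C=1$ and for all $\omega$. They remain true for $z$ near $E_0$, and (b) follows by iteration.

By (b), a nonzero component in $\Eu$ grows at least like $\tau^{-n}$ as $n\to\infty$. The same holds for $\Es$ in the other direction. This is the first part of (c). Invariance of $W$ and (b) show that $\Ec$ is $W$-orthogonal to $\Eu$ and to $\Es$. Counting dimensions gives the second part.
\end{proof}

In Sections \ref{sec:char}--\ref{sec:jump}, $E_0$, $j$ and $D$ are as in this lemma, and
\[
I:=D\cap\R,\qquad Z:=\mathcal Z_j\cap I .
\]
The letter $C$ denotes constants that do not depend on $\omega$, $z\in D$ or the position.

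\section{Characterization of the spectrum}\label{sec:char}

The next lemma shows that in $I$ only the centre contributes to spectral measures.

\begin{lemma}\label{lem:weight}
Let $\omega\in\Omega$ and $e\in\R^m$. If $\ev_e$ vanishes on $\Ec(\omega,E)$ for all $E\in I$, then $\one_I(H_\omega)(\delta_0\otimes e)=0$.
\end{lemma}

\begin{proof}
Let $E\in I$. The equation $(H_\omega-E)\psi=\delta_0\otimes e$ can be solved recursively with arbitrary data $y$ at $0$. The data of $\psi$ at $n$ is then $A_E(n,\omega)y$ for $n\le0$ and $A_E(n,\omega)(y+x)$ for $n\ge1$, with a vector $x$ that does not depend on $y$. Formula \eqref{eq:green} at $n=0$ shows that $W(u,x)=\ev_e(u)$ for all $u\in\C^{2d}$. In particular $x$ does not depend on $E$, and it is $W$-orthogonal to $\Ec$. By Lemma \ref{lem:centre}(c), $x=x^{\mathrm u}+x^{\mathrm s}$ with $x^{\mathrm u}\in\Eu$ and $x^{\mathrm s}\in\Es$.

Choose $y=-x^{\mathrm u}$. Then $\psi$ decays exponentially in both directions, and $\|\psi\|\le C$ uniformly in $E\in I$. The spectral measure $\mu$ of $\delta_0\otimes e=(H_\omega-E)\psi$ therefore satisfies $\mu([E-h,E+h])\le C^2h^2$ for all $E\in I$ and $h>0$. Hence $\mu(I)=0$.
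\end{proof}

\begin{theorem}\label{thm:char}
We have $\Sigma=\{z\in\C:\gamma_d(z)=0\}$. The function $\Gamma_d$ is harmonic on $\C\setminus\Sigma$.
\end{theorem}

\begin{proof}
Let $z\notin\Sigma$ and let $u$ solve $H_\omega u=zu$. The vector $\varphi:=(H_\omega-z)(\one_{[0,\infty)}u)$ has finite support. By the Combes--Thomas estimate, $\psi:=(H_\omega-z)^{-1}\varphi$ decays exponentially. Then $v:=\one_{[0,\infty)}u-\psi$ is a solution that decays exponentially at $-\infty$, and $u-v$ is a solution that decays exponentially at $+\infty$. So solutions of these two kinds span $\C^{2d}$, and by Oseledets' theorem no exponent vanishes. In particular $\gamma_d(z)>\gamma_{d+1}(z)$, which gives a dominated splitting of index $d$ and the harmonicity of $\Gamma_d$.

Conversely, let $E_0\in\R$ with $\gamma_d(E_0)>0$. Then $j=0$ and $\Ec=\{0\}$. Lemma \ref{lem:weight}, applied to all $e$ and all shifts of $\omega$, gives $\one_I(H_\omega)=0$.
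\end{proof}

\section{Weyl solutions in the centre}\label{sec:weyl}

Let $z\in\C^+$ and let $\cL(\omega,z)$ be the space of solutions that are square summable at $+\infty$. Let $H^+_\omega$ be the restriction of $H_\omega$ to $[0,\infty)$. For $f\in\C^d$, viewed as a function on $[-r,-1]$, there is exactly one $u_f\in\cL(\omega,z)$ that equals $f$ on $[-r,-1]$. On $[0,\infty)$ it is given by
\begin{equation}\label{eq:weyl}
u_f=-(H^+_\omega-z)^{-1}\one_{[0,\infty)}Tf .
\end{equation}
For $n\ge0$ let $U_n(\omega,z)$ be the matrix that maps $f$ to the data of $u_f$ at $n$. We write $U_0f=(f,Mf)$, so that $\cL(\omega,z)$ is the graph of the $d\times d$ matrix $M(\omega,z)$. The form $W$ vanishes on $\cL(\omega,z)$, since the Wronskian of two of its elements is constant and tends to $0$.

By \eqref{eq:weyl}, the nonconstant entries of $U_n$ are Cauchy transforms of complex measures whose total variation is bounded uniformly in $\omega$ and $n$. Hence, for each $\omega$ and almost every $E$, all the limits $U_n(\omega,E):=U_n(\omega,E+\mathrm i0)$ exist. The weak type inequality for Cauchy transforms \cite{Lo} gives
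\begin{equation}\label{eq:weak}
\sup_{\omega\in\Omega}\ \sup_{n\ge0}\ \bigl|\{E\in I:\|U_n(\omega,E)\|>R\}\bigr|\le C/R\qquad(R>0).
\end{equation}
We define $M(\omega,E)$ and its graph $\cL(\omega,E)$ by the same limit. The following properties pass to the limit: $W$ vanishes on $\cL(\omega,E)$, we have $U_n(\omega,E)=A_E(n,\omega)U_0(\omega,E)$, and the range of $U_n(\omega,E)$ is $\cL(S^n\omega,E)$.

For $z\in D\cap\C^+$, Lemma \ref{lem:centre}(b) gives $\Es\subseteq\cL\subseteq\Ec\oplus\Es$. Therefore
\[
\cL=\Es\oplus\Lc,\qquad \Lc:=\cL\cap\Ec,\qquad\dim\Lc=j .
\]
By continuity of the splitting, this remains true for the boundary values, and $\Lc(\omega,E+\mathrm i\eps)\to\Lc(\omega,E)$ in the Grassmannian.

\begin{proposition}\label{prop:kotani}
Let $j\ge1$. There is a measurable function $b$ on $\T\times Z$, finite almost everywhere, such that for almost every $(\theta,E)$
\[
\|x\|^2\le b(\theta,E)\,\Phi(x)\qquad(x\in\Lc(V_\theta,E)).
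\]
\end{proposition}

\begin{proof}
Put $\Gc:=\Gamma_d-\Gamma_{d-j}$. This function vanishes on $Z$. Recall that $\Gamma_d$ is subharmonic, and harmonic off $\R$, and that $\Gamma_{d-j}$ is harmonic near $\overline D$. By the Riesz decomposition, $\Gc$ is on $D$ the sum of a harmonic function and the logarithmic potential of a finite positive measure $\nu$ on $\R$. Thus, for $E\in Z$,
\[
\Gc(E+\mathrm i\eps)=\frac12\int\log\Bigl(1+\frac{\eps^2}{(x-E)^2}\Bigr)d\nu(x)+O(\eps)\qquad(\eps\downarrow0).
\]
The kernel $\frac12\log(1+\eps^2/x^2)$ is even, decreases in $|x|$ and has integral $\pi\eps$. Hence
\begin{equation}\label{eq:linear}
\Gc(E+\mathrm i\eps)=O(\eps)
\end{equation}
at every $E\in Z$ where the maximal function of $\nu$ is finite, that is, for almost every $E\in Z$.

Let $z=E+\mathrm i\eps\in D\cap\C^+$. By Theorem \ref{thm:char} there is a dominated splitting of index $d$ at $z$. Its contracted bundle has dimension $d$ and is contained in $\cL$, so it equals $\cL$. Thus $\Lc$ is a continuous invariant bundle, and the sum of its exponents is $-\Gc(z)$. By \eqref{eq:flux},
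\[
\Phi_n(u)=\eps\sum_{k\ge n}|u(k)|^2\qquad(u\in\cL),
\]
so $\Phi$ is a continuous Hermitian metric on $\Lc$. Put
\[
a(\omega,z):=\sup_{0\ne u\in\Lc(\omega,z)}\frac{|u(0)|^2}{\Phi_0(u)} .
\]
With respect to $\Phi$, the restriction of $A_z(1,\omega)$ to $\Lc$ is a contraction by \eqref{eq:flux}, and its smallest singular value is $(1-\eps a)^{1/2}$. So its determinant has modulus at most $e^{-\eps a/2}$. Integrating the logarithm, we get
\[
\eps\int a(\omega,z)\,d\PP(\omega)\le2\Gc(z).
\]
For $u\in\Lc(\omega,z)$ and $n\ge0$ we have $|u(n)|^2\le a(S^n\omega,z)\Phi_n(u)\le a(S^n\omega,z)\Phi_0(u)$. The values $u(0),\dots,u(2r-1)$ determine the data at $0$ by a uniformly bounded linear map. Hence
\[
\|x\|^2\le b_\eps(\omega,E)\,\Phi(x)\quad(x\in\Lc(\omega,z)),\qquad b_\eps(\omega,E):=C\sum_{n=0}^{2r-1}a(S^n\omega,z).
\]
By \eqref{eq:linear}, $\int b_\eps\,d\PP$ stays bounded as $\eps\downarrow0$ for almost every $E\in Z$. By Fatou's lemma, $b(\theta,E):=\liminf_{l\to\infty}b_{1/l}(V_\theta,E)$ is finite almost everywhere. The asserted inequality follows from the convergence of $\Lc$.
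\end{proof}

\section{Vanishing of the centre at the jumps}\label{sec:jump}

We now compare two nearby phases whose potentials differ at exactly one site of a long interval. Condition (B) ensures that a fixed proportion of all phases can be used.

\begin{theorem}\label{thm:vanish}
Assume that $|Z|>0$. Then $\ev_{e_i}$ vanishes on $\Ec(\omega_i^+,E)$ and on $\Ec(\omega_i^-,E)$, for all $i$ and all $E\in I$.
\end{theorem}

\begin{proof}
We may assume that $j\ge1$. Fix $i$, write $\ev:=\ev_{e_i}$, and put
\[
q(\omega,E):=\bigl\|\ev|_{\Ec(\omega,E)}\bigr\| .
\]
This function is continuous on $\Omega\times\overline I$. We write $\theta$ in place of $V_\theta$ in the arguments of $U_n$, $M$, $\cL$ and $\Lc$, and we often suppress $E$. Below, $N\to\infty$ through good values. A sequence of functions $h_N$ on subsets of $\T\times Z$ is called \emph{bounded in measure} if $\sup_N|\{|h_N|>R\}|\to0$ as $R\to\infty$. The product of such a sequence with one that tends to $0$ in measure again tends to $0$ in measure.

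\smallskip
\emph{Step 1: a tower.} Let $t:=c/(2N)$, so that $t<\eta(N)$. The arcs
\[
J_k:=[\beta_i-k\alpha-t,\ \beta_i-k\alpha),\qquad0\le k<N,
\]
are disjoint. Their union $X_N$ has measure $c/2$. For $\theta\in X_N$ let $k=k(\theta)$ be the index with $\theta\in J_k$, and put $\theta':=\theta+t$. Then $\theta+k\alpha\in[\beta_i-t,\beta_i)$ and $\theta'+k\alpha\in[\beta_i,\beta_i+t)$. Apart from $\beta_i$ itself, no point $\beta_l-n\alpha$ with $|n|\le N$ lies within distance $t$ of $\beta_i$. Therefore
\begin{equation}\label{eq:agree}
S^kV_\theta=\omega_i^-\quad\text{and}\quad S^kV_{\theta'}=\omega_i^+\quad\text{on }[-N,N].
\end{equation}
By \eqref{eq:flip}, the potentials $V_\theta$ and $V_{\theta'}$ differ on $[0,N)$ only at the site $k$, and there by $\kappa_ie_ie_i^\top$.

\smallskip
\emph{Step 2: Green's formula.} Let $f,g\in\C^d$ be unit vectors. Let $u$ be the solution for $V_\theta$ with data $U_0(\theta)f$, and $v$ the solution for $V_{\theta'}$ with data $U_0(\theta')g$, both at the energy $E$. Summing \eqref{eq:green} over $[0,N)$ gives
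\[
W_0(u,v)-W_N(u,v)=\kappa_i\,\bigl(e_i^\top u(k)\bigr)\bigl(e_i^\top v(k)\bigr).
\]
The data of $u$ at $n$ lies in the graph of $M(\theta+n\alpha)$, on which $W$ vanishes. The data of $v$ at $n$ has the form $(y,M(\theta'+n\alpha)y)$. We may subtract $(y,M(\theta+n\alpha)y)$ from it without changing $W_n(u,v)$. Hence
\[
|W_n(u,v)|\le C\,\|U_n(\theta)\|\,\|U_n(\theta')\|\,\|M(\theta+n\alpha+t)-M(\theta+n\alpha)\| .
\]
The first two norms are bounded in measure by \eqref{eq:weak}. The function $M$ is measurable and almost everywhere finite on $\T\times I$, and translation is continuous in measure. So the last norm tends to $0$ in measure, and its distribution does not depend on $n$. We use this for $n=0$ and $n=N$ and take the supremum over $f$ and $g$. The result is
\begin{equation}\label{eq:product}
\|\ev\circ\,U_k(\theta)\|\cdot\|\ev\circ\,U_k(\theta')\|\longrightarrow0\quad\text{in measure on }X_N\times Z .
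\end{equation}

\smallskip
\emph{Step 3: passing to the whole centre.} For almost every $(\theta,E)\in\T\times Z$, Proposition \ref{prop:kotani} provides a $\Phi$-orthonormal basis of $\Lc(\theta)$. Its elements have the form $U_0(\theta)f_l$, $1\le l\le j$, with $|f_l|^2\le b(\theta)$. The vectors $w_l:=U_k(\theta)f_l$ lie in $\Ec(S^kV_\theta,E)$. So do their complex conjugates, because this space is real. Since $E$ is real, $A_E$ preserves both $\Phi$ and $W$. Thus
\[
\Phi(w_l,w_{l'})=\delta_{ll'},\qquad\Phi(\bar w_l,\bar w_{l'})=-\delta_{ll'},\qquad\Phi(w_l,\bar w_{l'})=0 .
\]
These $2j$ vectors therefore form a basis of $\Ec(S^kV_\theta,E)$, and every $x$ in this space satisfies
\[
x=\sum_{l=1}^j\bigl(\Phi(x,w_l)\,w_l-\Phi(x,\bar w_l)\,\bar w_l\bigr).
\]
As $|\ev(\bar w_l)|=|\ev(w_l)|$, we obtain
\[
q(S^kV_\theta,E)\le C\,b(\theta)\,\|U_k(\theta)\|\,\|\ev\circ\,U_k(\theta)\| .
\]
The same inequality holds for $\theta'$, with the same $k$. The functions $b(\theta)$ and $b(\theta')$ are bounded in measure. So are $\|U_k(\theta)\|$ and $\|U_k(\theta')\|$, because \eqref{eq:weak} is uniform in $\omega$ and $n$, and $k(\theta)$ does not depend on $E$. Together with \eqref{eq:product} this gives
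\[
q(S^kV_\theta,E)\,q(S^kV_{\theta'},E)\longrightarrow0\quad\text{in measure on }X_N\times Z .
\]
By \eqref{eq:agree}, the left-hand side converges uniformly to $q(\omega_i^-,E)\,q(\omega_i^+,E)$. Since $|X_N|=c/2$ for all good $N$, this product vanishes for almost every $E\in Z$.

\smallskip
\emph{Step 4: all energies and both signs.} For one of the two signs, $q(\omega_i^\pm,\cdot)$ vanishes on a set of positive measure. The composition of $\ev$ with the projection onto $\Ec(\omega_i^\pm,z)$ is holomorphic in $z$, so it vanishes on all of $D$. By \eqref{eq:flip}, the solutions in $\Ec(\omega_i^\pm,E)$ then also solve the equation for $\omega_i^\mp$. By Lemma \ref{lem:centre}(c) they belong to $\Ec(\omega_i^\mp,E)$, and they fill this space because the dimensions agree. Hence $\ev$ vanishes on it as well.
\end{proof}

\section{Cantor spectra of zero measure}\label{sec:cantor}

So far we have information about finitely many special potentials, at a single site. The following lemma shows that this is enough. It rests on the fact that a matrix element of a smooth function of $H_\theta$ can change with $\theta$ only by jumps.

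\begin{lemma}\label{lem:rigid}
Let $I$ be an open interval such that $\one_I(H_{\omega_i^\pm})(\delta_0\otimes e_i)=0$ for all $i$ and both signs. Then $\Sigma_1\cap I=\varnothing$.
\end{lemma}

\begin{proof}
Let $g\in C_c^\infty(I)$. By \eqref{eq:flip}, the operators $H_{\omega_i^+}$ and $H_{\omega_i^-}$ differ by a multiple of the projection onto $\delta_0\otimes e_i$. This vector thus generates the same cyclic subspace for both, and the two operators agree on the orthogonal complement. On the cyclic subspace, $g$ of either operator vanishes by assumption. Hence $g(H_{\omega_i^+})=g(H_{\omega_i^-})$. By translation,
\begin{equation}\label{eq:nojump}
g(H_{V_\theta})=g(H_{V_\theta^-})\qquad(\theta\in\T).
\end{equation}

Fix finitely supported vectors $\varphi,\psi$ and put $h(\omega):=\langle\varphi,g(H_\omega)\psi\rangle$. By Jackson's theorem, $g$ can be approximated on $\Sigma$ with error $O(R^{-2})$ by a polynomial $p$ of degree at most $R/(2r)$. For large $R$, the vector $p(H_\omega)\psi$ depends only on the restriction of $\omega$ to $[-R,R]$. Therefore
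\begin{equation}\label{eq:local}
|h(\omega)-h(\omega')|\le C'R^{-2}\qquad\text{if }\omega=\omega'\text{ on }[-R,R],
\end{equation}
with $C'$ independent of $R$. In particular $h$ is continuous on $\Omega$. The map $\theta\mapsto V_\theta$ is right-continuous and has left limits $V_\theta^-$. So $\theta\mapsto h(V_\theta)$ is continuous on $\T$, by \eqref{eq:nojump}.

The points $\beta_i-n\alpha$ with $|n|\le R$ cut $\T$ into $s(2R+1)$ half-open arcs. On each of them, the restriction of $V_\theta$ to $[-R,R]$ is constant. By \eqref{eq:local} and continuity, the oscillation of $h(V_\theta)$ on the closure of each arc is at most $C'R^{-2}$. The oscillation on $\T$ is thus at most $C's(2R+1)R^{-2}$. Letting $R\to\infty$, we see that $g(H_\theta)$ does not depend on $\theta$.

Choosing $\theta=\beta_i-n\alpha$ shows that this operator annihilates $\delta_n\otimes e_i$, for all $n$ and $i$. It commutes with $H_\theta$, so it vanishes on $\cH_1$ by Proposition \ref{prop:split}(a). As $g$ was arbitrary, the lemma follows.
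\end{proof}

\begin{theorem}\label{thm:main}
Let $T$ and $F$ be as in Section \ref{sec:op}. Assume that $F$ has rank one jumps and that condition (B) holds. Then $\Sigma_1$ is a Cantor set of Lebesgue measure zero. For every $\omega\in\Omega$, the absolutely continuous subspace of $H_\omega$ is $\cH_0$. If $\cH_0=\{0\}$, then
\[
\Sigma=\{E\in\R:\gamma_d(E)=0\}
\]
is a Cantor set of Lebesgue measure zero.
\end{theorem}

\begin{proof}
Suppose that $|\Sigma_1|>0$. Then $|\Sigma_1\cap\mathcal Z_j|>0$ for some $j$. Let $E_0\in\Sigma_1\cap\mathcal Z_j$ be a density point of this set, and let $I$ and $Z$ be as in Section \ref{sec:transfer}. Then $|Z|>0$. Theorem \ref{thm:vanish} and Lemma \ref{lem:weight} show that the hypothesis of Lemma \ref{lem:rigid} is satisfied. Hence $\Sigma_1\cap I=\varnothing$, which contradicts $E_0\in\Sigma_1$.

Thus $\Sigma_1$ is a nonempty compact null set. By Proposition \ref{prop:split}(b) it has no isolated points, so it is a Cantor set. The other assertions follow from Proposition \ref{prop:split}(a) and Theorem \ref{thm:char}.
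\end{proof}

We turn to examples. Criteria of the following kind are due to Damanik and Lenz \cite{DL2}. We include the short proofs for condition (B) in the form used here.

\begin{proposition}\label{prop:B}
Let $\alpha$ be irrational. Condition (B) holds in each of the following cases.
\begin{enumerate}
\item[(a)] All $\beta_i$ are rational.
\item[(b)] Almost surely, if the $\beta_i$ are random and each difference $\beta_i-\beta_l$, $i\ne l$, is uniformly distributed on $\T$.
\item[(c)] $\alpha$ is badly approximable, $s=2$, and $\beta_2-\beta_1\notin\Z+\alpha\Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $Q$ is a continued fraction denominator of an irrational number $x$, then $\|kx\|_\T\ge1/(2Q)$ for $0<|k|<Q$.

(a) Let $p$ be a common denominator of the $\beta_i$, and take $x=p\alpha$. Then $\eta(Q-1)\ge1/(2pQ)$.

(b) Take $x=\alpha$ and $0<\delta<1/2$. For each $Q$, the event $\eta(Q-1)<\delta/Q$ has probability at most $4s^2\delta$. So $\eta(Q-1)\ge\delta/Q$ holds for infinitely many $Q$ with probability at least $1-4s^2\delta$. Now let $\delta\to0$.

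(c) Let $\|k\alpha\|_\T\ge\delta/|k|$ for all $k\ne0$. The numbers $\rho(N):=\min_{|k|\le N}\|\beta_2-\beta_1+k\alpha\|_\T$ are positive and tend to $0$. Hence $\rho(N+1)<\rho(N)$ for infinitely many $N$. For such $N$ the two minima are attained at different integers $k,k'$, and
\[
\frac{\delta}{2N+1}\le\|(k-k')\alpha\|_\T\le2\rho(N).
\]
Thus $\eta(N)\ge\delta/(4N+2)$.
\end{proof}

\begin{theorem}\label{thm:chain}
Let $t_l=t_{-l}$, $|l|\le r$, be real numbers with $t_r\neq0$. Let $f$ be a nonconstant real right-continuous step function on $\T$ whose discontinuities satisfy (B). Then for all $\theta$ the spectrum of
\[
(Hu)(n)=\sum_{|l|\le r}t_l\,u(n+l)+f(\theta+n\alpha)\,u(n)
\]
in $\ell^2(\Z)$ is a Cantor set of Lebesgue measure zero.
\end{theorem}

\begin{proof}
Here $m=1$. The jumps have rank one and $\cH_1=\ell^2(\Z)$, so Theorem \ref{thm:main} applies.
\end{proof}

Together with Proposition \ref{prop:B}, this proves the statement on circle map potentials made in the introduction.

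\begin{theorem}\label{thm:strip}
Let $f_1,\dots,f_m$ be real right-continuous step functions on $\T$, no two of which have a common discontinuity. Assume that $f_1$ is not constant and that the set of all discontinuities satisfies (B). Let $H$ be the adjacency operator of the strip $\Z\times\{1,\dots,m\}$ plus the potential $V(n,y)=f_y(\theta+n\alpha)$. Then for all $\theta$ the spectrum of $H$ is a Cantor set of Lebesgue measure zero.

In particular, for every irrational $\alpha$ and almost every $(\beta,\xi)\in(0,1)^2$, this holds for all $m\ge1$, all $\lambda\ne0$ and
\[
V(n,y)=\lambda\,\one_{[0,\beta)}(\theta+n\alpha+y\xi \bmod 1).
\]
\end{theorem}

\begin{proof}
Take $r=1$, let $T_{\pm1}$ be the identity, let $T_0$ be the adjacency matrix of the path $\{1,\dots,m\}$, and let $F=\operatorname{diag}(f_1,\dots,f_m)$. The jumps have rank one. All elements of $\cH_0$ vanish on the row $y=1$. Suppose that they all vanish on the rows $1,\dots,y$, where $y<m$. For $u\in\cH_0$ we have $Hu\in\cH_0$, and so $0=(Hu)(n,y)=u(n,y+1)$. By induction $\cH_0=\{0\}$, and Theorem \ref{thm:main} applies.

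In the last example the discontinuities are the points $-y\xi$ and $\beta-y\xi$. Their differences are nonzero integer linear forms in $(\beta,\xi)$, so Proposition \ref{prop:B}(b) applies.
\end{proof}

\begin{remark}\label{rem:three}
The summand $\cH_0$ can be nontrivial. On the strip of width $3$, let $f_1=f_3=0$ and let $f_2$ be nonconstant. Then $\cH_0$ consists of the functions that are odd under reflection in the middle row, and the operator has absolutely continuous spectrum $[-2,2]$.
\end{remark}

\begin{remark}
Theorem \ref{thm:chain} has two consequences for operators of infinite range.

(a) Fix $\alpha$ and $f$ as in that theorem. Let $\mathcal B$ be a Banach space of real even sequences $(t_l)$ that embeds continuously into $\ell^1(\Z)$ and in which the finitely supported sequences are dense. The measure of the spectrum is upper semicontinuous in the operator norm. Hence it vanishes for all $(t_l)$ in a dense $G_\delta$ subset of $\mathcal B$.

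(b) Let $v(x)=\sum_lt_le^{2\pi\mathrm ilx}$ be a nonconstant real even trigonometric polynomial, and put
\[
(L_x\psi)(n):=\sum_{k\in\Z}\hat f(k)\,\psi(n-k)+v(x+n\alpha)\,\psi(n).
\]
The hopping $\hat f(k)$ decays only like $1/|k|$. The spectrum of $L_x$ does not depend on $x$, and by Aubry duality $\int^\oplus L_x\,dx$ is unitarily equivalent to $\int^\oplus H_\theta\,d\theta$. So the spectrum of every $L_x$ is a Cantor set of measure zero.
\end{remark}

\begin{remark}\label{rem:limits}
If two discontinuities lie on the same orbit, as for Sturmian potentials, then two sites change at once when the phase crosses a discontinuity. Green's formula in Step 2 of the proof of Theorem \ref{thm:vanish} then contains two terms, which may cancel. The same difficulty arises for jumps of higher rank. We make no claim about these cases, about complex hopping, or about parameters that violate (B).
\end{remark}

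\appendix
\section{Dominated splittings from Boshernitzan's condition}

We extend the uniformity theorem of \cite{DL1} from $2\times2$ matrices to the cocycles $A_z$, following the same plan. Two published results are used. First, let $(X_n)$ be a subadditive sequence of continuous functions over a uniquely ergodic system with invariant measure $\PP$. By \cite{Fu},
\begin{equation}\label{eq:furman}
\limsup_{n\to\infty}\ \sup_\omega\frac{X_n(\omega)}n\le\lim_{n\to\infty}\frac1n\int X_n\,d\PP .
\end{equation}
Second, let $\sigma_1\ge\sigma_2\ge\dots$ denote singular values. By \cite[Theorem A]{BG}, a continuous invertible cocycle $A$ over a homeomorphism of a compact space has a dominated splitting of index $k$ if and only if $\sigma_{k+1}(A(n,\omega))/\sigma_k(A(n,\omega))$ tends to $0$ exponentially and uniformly in $\omega$. For complex cocycles, apply this to the underlying real cocycle with index $2k$. The bundles are then complex by uniqueness.

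The next lemma is a weak form of the avalanche principle \cite{GS,DuK}.

\begin{lemma}\label{lem:ap}
Let $0<\rho\le1/10$. Let $g_0,\dots,g_{p-1}$ be invertible matrices with $\sigma_2(g_l)\le\rho^4\|g_l\|$ and $\|g_{l+1}g_l\|\ge\rho\|g_{l+1}\|\|g_l\|$ for all $l$. Then
\[
\|g_{p-1}\cdots g_0\|\ge(\rho/4)^p\prod_l\|g_l\| .
\]
\end{lemma}

\begin{proof}
We may assume that $\|g_l\|=1$. Write $g_l=a_lb_l^*+R_l$ with unit vectors $a_l,b_l$, where $\|R_l\|\le\rho^4$ and the range of $R_l$ is orthogonal to $a_l$. Then $|b_{l+1}^*a_l|\ge\rho-3\rho^4\ge\rho/2$. If $x$ is a unit vector with $|b_l^*x|\ge\rho/4$, then $\|g_lx\|\ge\rho/4$ and
\[
\frac{|b_{l+1}^*g_lx|}{\|g_lx\|}\ge\frac{\rho/2-4\rho^3}{1+4\rho^3}\ge\frac\rho4 .
\]
Start with $x=b_0$ and iterate.
\end{proof}

\begin{proposition}\label{prop:dom}
Let $z\in\C$ and $1\le k<2d$. If $\gamma_k(z)>\gamma_{k+1}(z)$, then $A_z$ has a dominated splitting of index $k$.
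\end{proposition}

\begin{proof}
Put $B:=\wedge^kA_z$, $\Gamma:=\Gamma_k(z)$ and $\Delta:=\gamma_k(z)-\gamma_{k+1}(z)$. We claim that, as $N\to\infty$ through good values,
\begin{equation}\label{eq:unif}
\log\|B(n,\omega)\|=n\Gamma+o(N)\qquad\text{uniformly in }\omega\in\Omega\text{ and }0\le n\le N .
\end{equation}
The upper bound follows from \eqref{eq:furman}. Given the upper bound, submultiplicativity reduces the lower bound to the case $n=N$.

Suppose that for some $\delta>0$ and infinitely many good $N$ there is $\omega$ with $\log\|B(N,\omega)\|\le N(\Gamma-\delta)$. The set of $\theta$ with $V_\theta=\omega$ on $[0,N)$ contains an arc between two consecutive points of $\{\beta_i-n\alpha:1\le i\le s,\ 0\le n<N\}$. So it contains a half-open arc $J$ of length $\eta(N)$. The arcs $J-l\alpha$, $0\le l<N$, are disjoint, and their union has measure at least $c$. For $\theta\in J-l\alpha$, split $[0,2N)$ at $l$ and at $l+N$. The upper bound, applied to the two outer parts, gives
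\[
\log\|B(2N,V_\theta)\|\le2N\Gamma-\delta N+o(N).
\]
This contradicts the convergence in measure of $\frac1n\log\|B(n,V_\theta)\|$ to $\Gamma$, which holds by Kingman's theorem. Thus \eqref{eq:unif} is proved.

For all $n$ and $\omega$ we have
\begin{equation}\label{eq:ratio}
\frac{\sigma_2(B(n,\omega))}{\sigma_1(B(n,\omega))}=\frac{\sigma_{k+1}(A_z(n,\omega))}{\sigma_k(A_z(n,\omega))}=\frac{\|{\wedge^{k+1}}A_z(n,\omega)\|\,\|{\wedge^{k-1}}A_z(n,\omega)\|}{\|B(n,\omega)\|^2}.
\end{equation}
By \eqref{eq:furman}, the last numerator is at most $\exp(n(2\Gamma-\Delta)+o(n))$, uniformly in $\omega$. Put $\delta:=\Delta/5$, $L:=\lfloor N/2\rfloor$ and $\rho:=e^{-\delta L}$. Fix a good $N$ so large that, by \eqref{eq:unif} and \eqref{eq:ratio}, the matrices $g_l:=B(L,S^{lL}\omega)$ satisfy the hypotheses of Lemma \ref{lem:ap} and $\|g_l\|\ge4e^{L(\Gamma-\delta)}$, for all $\omega$. The lemma gives $\|B(pL,\omega)\|\ge e^{pL(\Gamma-2\delta)}$ for all $p\in\N$. Consequently
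\[
\log\|B(n,\omega)\|\ge n(\Gamma-2\delta)-O(1)
\]
uniformly in $n\ge0$ and $\omega$. So the quotient in \eqref{eq:ratio} is at most $\exp(-n\Delta/5+o(n))$, uniformly in $\omega$. The criterion from \cite{BG} completes the proof.
\end{proof}

\end{document}
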